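# The Price of Causality in Battery Limited Energy Harvesting Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimum transmission policies for battery limited energy harvesting nodes are commonly derived with all harvests known in advance. In this work, the value of that knowledge is bounded for networks with any number of nodes, a general smooth concave rate function, and harvests correlated across nodes and in time. The figure of merit is the throughput lost, relative to unlimited storage, with batteries of size $B$. A network constant $S$ is identified such that no offline policy loses less than $S/(8B^2)$, while an online policy loses at most a factor $O(\log 2m)$ more. Here $m$ is the rank of the Hessian of the rate function. Consequently, enlarging the batteries by a factor $O(\sqrt{\log 2m})$ is worth more than complete knowledge of the future. For symmetric networks with independent harvests, the logarithm is removed. Both losses are then given, up to absolute constants, by a closed form expression, and a constant enlargement suffices however large the network is. All results are asymptotic in $B$.

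## I. INTRODUCTION

A node that lives on harvested energy needs storage to smooth its transmit power, and foresight to use that storage well. When the harvests are known beforehand, the best single link policy was found by Tutuncuoglu and Yener [1] for a finite battery, following the infinite battery solution in [2]. Reference [1] offers this solution as a benchmark, and names online policies and multiterminal models as future directions. In this paper, we take up the two together and ask how far a causal network must fall behind its offline benchmark.

Online power control of a single node has been studied extensively. Reference [3] gives a policy with a constant gap to optimality for independent and identically distributed (i.i.d.) arrivals, and later developments are collected in [4]. A loss of $O((\log B)^2/B^2)$ is achieved in [5]. Regret against a parametric class of policies is determined in [6] for a scalar storage system.

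Less is known for networks. Unlimited batteries are treated in [7], and the multiple access channel in [8]. The queueing approach of [9] guarantees a loss of $O(1/B)$. The simulation method of [10] approximates the best online policy in stochastic packing problems, at a cost exponential in a power of the inverse accuracy. None of these relates the online loss of a network to its offline loss.

The closest earlier work concerns one Brownian motion in a strip. Reference [11] introduces the comparison between the taut string, which is the policy of [1], and causal pursuit, and solves the causal problem. The taut string constant is found in [12]. Together they show that causality multiplies the loss by six in one dimension. Running a one-dimensional policy at every node does not extend this to networks, since it can be worse than coordinated control by a factor proportional to the number of nodes.

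In this paper, we prove such a comparison for general networks. As in the resource augmentation results of [13], it can be read as an exchange of foresight for storage. The main difficulty is that every battery limit must hold in every slot, while the nodes pool their energy on many time scales at once. A union bound over the limits costs a logarithm. For symmetric networks we avoid it, by superposing one smoothed barrier for each time scale.

The paper is organized as follows. Section II gives the model. Section III treats general networks, and Section IV removes the logarithm. Examples are given in Section V, and Section VI concludes.

## II. SYSTEM MODEL AND PROBLEM DEFINITION

There are $N$ nodes, each with a battery of capacity $B$. Unequal capacities reduce to this case by changing the unit of energy at each node. In slot $t$ the nodes harvest $E_t\in\mathbb R_+^N$ and transmit with powers $p_t\in\mathbb R_+^N$. As in [1], energy is stored before it is used, and overflow is lost. The battery levels obey

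$$y_t=\min\{y_{t-1}+E_t,\;B\mathbf 1\}-p_t\ \ge 0,\qquad y_0=\tfrac B2\mathbf 1. \tag{1}$$

The harvests have a mean $\mu$ with positive entries, and

$$E_t-\mu=\xi_t+g_{t-1}-g_t . \tag{2}$$

Here $(E_t,\xi_t,g_t)$ is bounded, stationary, ergodic and causally observed, and $\xi_t$ is a martingale difference sequence with covariance $\Sigma\succ0$. Bounded i.i.d. harvests have this form with $g=0$. So do harvests driven by an observed, irreducible, finite Markov chain, including a periodic one, by solving its Poisson equation. In that case $\Sigma$ is the long run covariance.

The network earns the rate $f(p_t)$, where $f$ is continuous, concave and nondecreasing. We assume

$$f(\mu+u)=f(\mu)+\gamma^Tu-\ell(Au),\qquad \ell(v)=\tfrac12|v|^2(1+o(1))\ \text{ as } v\to0, \tag{3}$$

where $\ell\geq0$ is convex and $A$ is $m\times N$ of rank $m\ge1$. Thus $Q=A^TA$ is the negative Hessian of $f$ at $\mu$. Every smooth $f$ with a nonsingular Hessian at $\mu$ satisfies (3). So does a sum of Gaussian rates $\frac12\ln(1+\sum_iT_{ji}p_i)$ over receivers $j$, in which case $m$ is at most the number of receivers.

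An *online* policy knows the statistics and the observations up to the current slot, and is operated centrally. An *offline* policy knows all harvests. Let $\Theta_{\rm on}(B)$ and $\Theta_{\rm off}(B)$ be the best long run expected throughputs per slot, taken as a lower and an upper limit respectively. By Jensen's inequality, both are at most $f(\mu)$. Our goal is to compare the losses

$$L_{\rm on}(B)=f(\mu)-\Theta_{\rm on}(B),\qquad L_{\rm off}(B)=f(\mu)-\Theta_{\rm off}(B).$$

Write $|z|_Q=(z^TQz)^{1/2}$. For a positive vector $r$, define

$$\sqrt{S(r)}=\max\big\{\operatorname{tr}\Sigma P:\ P\succeq0,\ \ z^TPx\le|z|_Q\ \text{ for all } z \text{ and all } x \text{ with } |x_i|\le r_i\big\}, \tag{4}$$

and let $S=S(\mathbf 1)$. This definition is invariant under a change of energy units. A feasible $P$ vanishes on $\ker Q$, so it has the form $A^TKA$. With $\Gamma=A\Sigma A^T$ and $Z(r)=\{Ax:|x_i|\le r_i\}$, we therefore have

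$$S(r)=\sup_{K\succ0}\ \frac{(\operatorname{tr}K\Gamma)^2}{\max_{v\in Z(r)}|Kv|^2}. \tag{5}$$

Two consequences will be used. By (5), $Z(r')\supseteq Z(r)/\tau$ implies $S(r')\le\tau^2S(r)$. By compactness in (4), the value $S_\delta(r)$ obtained with $Q_\delta=Q+\delta I$ in place of $Q$ tends to $S(r)$ as $\delta\downarrow0$.

*Remark 1:* Up to a factor $\sqrt{\pi/2}$, $\sqrt S$ equals the semidefinite program that maximizes $\operatorname{tr}\Sigma P$ over $P\succeq0$ and diagonal $H$, subject to $\operatorname{tr}H\le1$ and $\left(\begin{smallmatrix}Q&P\\P&H\end{smallmatrix}\right)\succeq0$. To see this, apply the $\pi/2$ theorem [14] to $W=A^TK^2A$. It states that every $W\succeq0$ has a diagonal $H\succeq W$ with $\operatorname{tr}H\le\frac\pi2\max_{\|x\|_\infty\le1}x^TWx$.

In the sequel, $c_1,c_2,\dots$ are absolute constants. Constants hidden in $O(\cdot)$ may depend on the network and on design parameters, but not on $B$.

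## III. THROUGHPUT LOSS IN GENERAL NETWORKS

We first bound the loss of every offline policy and analyze a class of feedback policies. An algorithm that selects a policy from this class is then presented.

### A. Performance bounds

The first lemma uses, as a dual variable, a matrix version of the two-sided exponential filter of [15].

*Lemma 1:* $\liminf_{B\to\infty}B^2L_{\rm off}(B)\ge S/8$.

*Proof:* Count overflow as transmitted power, which can only increase $f$. Let $\mu+u_t$ be the resulting power, and put $X_t=y_t+g_t-\frac B2\mathbf 1$. Then

$$u_t=\xi_t-(X_t-X_{t-1}),\qquad \|X_t\|_\infty\le B/2+O(1).$$

The linear term in (3) averages to zero, so it suffices to bound the time average of $\mathbb E\,\ell(Au_t)$ from below.

Fix $K\succ0$ with $\max_{v\in Z(\mathbf 1)}|Kv|=1$. Put $s=\operatorname{tr}K\Gamma$, $\epsilon=s/B^2$, and

$$\eta_t=\frac\epsilon2\sum_{j\in\mathbb Z}Ke^{-\epsilon K|j|}A\xi_{t+j}.$$

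The $\xi_t$ are uncorrelated. Summing geometric series in an eigenbasis of $K$ gives

$$\mathbb E\,\eta_t^TA\xi_t=\frac{\epsilon s}2,\qquad \mathbb E|\eta_t|^2\sim\frac{\epsilon s}4,\qquad \mathbb E|K^{-1}(\eta_{t+1}-\eta_t)|^2\sim\frac{\epsilon^3s}4 .$$

Azuma's inequality gives $\mathbb E|\eta_t|^4=O(B^{-4})$.

Fix $\delta>0$. By (3) and convexity, there is $\eta_*>0$ such that

$$\ell(v)\ge\eta^Tv-\tfrac{1+\delta}2|\eta|^2\qquad\text{for all } v \text{ and all } |\eta|\le\eta_* .$$

Apply this with $v=Au_t$ and $\eta=\eta_t$. When $|\eta_t|>\eta_*$, use $\ell\ge0$ instead. Since $|u_t|=O(B)$, the expected error is $O(B)\,\mathbb E|\eta_t|^4=O(B^{-3})$.

Finally, sum the term containing $X_t-X_{t-1}$ by parts, and use

$$|(\eta_{t+1}-\eta_t)^TAX_t|\le(B/2+O(1))\,|K^{-1}(\eta_{t+1}-\eta_t)|.$$

We obtain

$$L_{\rm off}\ge\frac{\epsilon s}2-\frac{(1+\delta)\epsilon s}8-\frac B4\sqrt{\epsilon^3s}-o(B^{-2})=\frac{(1-\delta)s^2}{8B^2}-o(B^{-2}).$$

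Let $\delta\downarrow0$ and maximize over $K$ using (5). ∎

We turn to online policies. Let $\mathcal X=(-1,1)^N$ and $d(x)=1-\|x\|_\infty$. A *barrier* is a convex $C^2$ function $V:\mathcal X\to[0,\infty)$ with $V(0)=0$ such that, for some $\alpha>0$,

$$|\nabla V|\ge\alpha d^{-3}-1/\alpha,\qquad \|\nabla^2V\|\le d^{-5}/\alpha . \tag{6}$$

Let $M$ be a matrix with $M+M^T\succ0$, and set $R=B/2-2\sup\|g_t\|_\infty-\sup\|E_t\|_\infty$.

***Feedback Policy for $(V,M)$***

1) With all batteries half full, set $x=0$.

2) Transmit with $p_t=\mu+M\nabla V(x)/R$, and update $x$ to $x^+=x+\xi_t/R-M\nabla V(x)/R^2$. Repeat while $d(x^+)\ge R^{-1/10}$.

3) Otherwise reset $x$ to $0$. Transmit with $p_{t,i}=\min\{E_{t,i}+1,\,(y_{t-1,i}+E_{t,i}-B/2)^+\}$ until all batteries are half full, and return to step 1.

Define $\mathcal L\varphi=\frac12\operatorname{tr}\Sigma\nabla^2\varphi-(M\nabla V)^T\nabla\varphi$. Let $\mathcal I$ be the set of probability measures $\rho$ on $\mathcal X$ under which $1/d$ has moments of all orders and $\int\mathcal L\varphi\,d\rho=0$ for every $\varphi\in C_c^2(\mathcal X)$.

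*Lemma 2:* For large $B$, the feedback policy is feasible and causes no overflow. Its loss $L(B)$ satisfies

$$\limsup_{B\to\infty}B^2L(B)\le2\sup_{\rho\in\mathcal I}\int|M\nabla V|_Q^2\,d\rho .$$

*Proof:* We first record two growth bounds. Integrating (6) from the origin gives $|\nabla V|=O(d^{-5})$. Also,

$$V\ge\alpha'd^{-2}-O(1)\quad\text{for some }\alpha'>0. \tag{7}$$

Indeed, the tangent inequality at $x$, evaluated at the point $\nabla V(x)/(2|\nabla V(x)|)$, gives $x^T\nabla V(x)\ge\frac12|\nabla V(x)|-O(1)$. Apply this at $\tilde x=(1-d(x))x$, where $d(\tilde x)\le2d(x)$. Then (7) follows from $V(x)\ge\nabla V(\tilde x)^T(x-\tilde x)$ and (6).

*Feasibility.* In step 2, $|\nabla V|=O(R^{1/2})$. Hence $p_t\to\mu$ uniformly, and $x$ moves by $O(1/R)$ per slot and stays in $\mathcal X$. If step 1 was last executed at time $\tau$, then (2) gives

$$y_t-\tfrac B2\mathbf 1=Rx_t+g_\tau-g_t.$$

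By the choice of $R$, no battery underflows or overflows. Step 3 only moves the levels toward $B/2$. By optional stopping in (2), it lasts $O(B)$ slots in conditional expectation.

*Moments.* In step 2, Taylor's formula shows that $\Delta=V(x^+)-V(x)$ is uniformly $o(1)$. Conditionally on the past, for some $\alpha''>0$,

$$R^2\,\mathbb E\Delta\le-\alpha''|\nabla V|^2+O(d^{-5}),\qquad R^2\,\mathbb E\Delta^2=O(|\nabla V|^2+d^{-5}).$$

By (6), $|\nabla V|^2$ dominates $d^{-5}$ near the boundary. Using $e^z\le1+z+z^2$ for $|z|\le1$, we find that for a small fixed $\theta>0$,

$$\mathbb E\,e^{\theta V(x^+)}\le e^{\theta V(x)}+\big(O(1)-e^{\theta V(x)}\big)/R^2 .$$

The same inequality holds trivially during step 3. By (7), a reset lowers $e^{\theta V}$ from at least $\exp(\theta\alpha'R^{1/5}-O(1))$ to $1$.

Summing over time gives two facts. The time average of $\mathbb E\,e^{\theta V(x_t)}$ is $O(1)$. The frequency of resets, and hence the fraction of time spent in step 3, decays faster than every power of $R$.

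*Limit.* Let $\rho_R$ be a limit point of the time averaged laws of $x_t$, taken along horizons that attain the loss. The linear term in (3) averages to zero, and the powers in step 3 are bounded. Hence

$$R^2L=\tfrac12(1+o(1))\int|M\nabla V|_Q^2\,d\rho_R+o(1).$$

By the moment bound and (7), the $\rho_R$ are tight, and all powers of $1/d$ are uniformly integrable. Since $R\sim B/2$, it remains to show that every limit point as $R\to\infty$ belongs to $\mathcal I$.

For $\varphi\in C_c^2(\mathcal X)$, we have uniformly in step 2

$$R^2\big(\varphi(x^+)-\varphi(x)\big)=R\,\xi_t^T\nabla\varphi-(M\nabla V)^T\nabla\varphi+\tfrac12\xi_t^T\nabla^2\varphi\,\xi_t+o(1).$$

Take expectations and average over time. The left side telescopes, apart from negligible contributions from resets. The first term on the right has mean zero.

For the last term, note that $\nabla^2\varphi(x)$ changes by $o(1)$ over a block of $J$ slots without a reset. Replacing $\xi_t\xi_t^T$ by $\Sigma$ therefore causes an error of

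$$O\Big(\mathbb E\Big\|J^{-1}\sum_{t\le J}\xi_t\xi_t^T-\Sigma\Big\|\Big)+o(1).$$

Let $R\to\infty$ and then $J\to\infty$. The mean ergodic theorem gives $\int\mathcal L\varphi\,d\rho_R\to0$. ∎

The next lemma allows a rotation to be added to the drift without changing the stationary law. This device is known from the acceleration of diffusions [16].

*Lemma 3:* If $V$ is smooth and $M+M^T=2\Sigma$, then every $\rho\in\mathcal I$ has density $\rho_0\propto e^{-2V}$.

*Proof:* By elliptic regularity, $\rho$ has a smooth density $\psi\rho_0$ with $\psi\geq0$. Since $\Sigma-M$ is antisymmetric, the stationarity equation reduces to

$$\operatorname{div}(\rho_0M\nabla\psi)=0.$$

Multiply by $\zeta^2/(1+\psi)$, with $\zeta$ compactly supported, and integrate by parts. The Cauchy–Schwarz inequality gives

$$\int\zeta^2|\nabla\ln(1+\psi)|^2\rho_0=O\Big(\int|\nabla\zeta|^2\rho_0\Big).$$

Let $\zeta$ be a smooth function of $V$ that falls from $1$ to $0$ between the levels $k$ and $k+1$. By (7), the right side tends to zero as $k\to\infty$. Hence $\psi$ is constant. ∎

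### B. Online policy

Let $\beta(z)=e^{-1/(|z|-1/2)}/(1-|z|)^2$ for $\frac12<|z|<1$, and $\beta(z)=0$ for $|z|\le\frac12$. This function is smooth and convex. The algorithm takes as inputs $\delta>0$ and numbers $\lambda_i\ge1$ with $\sum_ie^{-\lambda_i}\le1$.

***Linear Policy with Barriers, A1***

1) For diagonal $H\succ0$, let $P_H\succ0$ solve $PQ_\delta^{-1}P=H$. Choose $H$ to maximize $\operatorname{tr}\Sigma P_H+\delta\sum_i\ln H_{ii}$ subject to $\sum_iH_{ii}/\lambda_i=1$.

2) Set $F=Q_\delta^{-1}P_H$, and solve $FC+CF^T=\Sigma$ for $C$.

3) Set $s=\operatorname{tr}\Sigma P_H$ and $\nu=s/2+\delta N$. Run the feedback policy with

$$V(x)=8\nu\,x^TC^{-1}x+\sum_i\beta(x_i),\qquad M=2FC .$$

The maximum in step 1 is attained because of the logarithmic term. The eigenvalues of $F$ are positive, so $C\succ0$. The function $V$ is a smooth barrier, and $M+M^T=2\Sigma$.

*Lemma 4:* Let $r_i=\lambda_i^{-1/2}$. For small $\delta$, the loss of A1 satisfies $\limsup_{B\to\infty}B^2L(B)\le c_1S(r)$.

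*Proof:* Write $P=P_H$. Differentiating $PQ_\delta^{-1}P=H$ gives $dP\,F+F^TdP=dH$, and hence $\operatorname{tr}\Sigma\,dP=\operatorname{tr}C\,dH$. Likewise $PF=H$ gives $\operatorname{tr}CH=s/2$.

The optimality condition in step 1 is therefore $C_{ii}+\delta/H_{ii}=\nu'/\lambda_i$ for a multiplier $\nu'$. Multiplying by $H_{ii}$ and summing shows that $\nu'=\nu$. Thus

$$C_{ii}\le\nu/\lambda_i. \tag{14a}$$

Moreover, $z^TPx\le|z|_{Q_\delta}|x|_H\le|z|_{Q_\delta}$ whenever $|x_i|\le r_i$ for all $i$. So $s^2\le S_\delta(r)$.

By Lemma 3, the measure in Lemma 2 is the Gaussian law with covariance $C/(32\nu)$, reweighted by $\prod_ie^{-2\beta(x_i)}$ on $\mathcal X$. Under the Gaussian law, (14a) gives

$$\Pr(|x_i|>\tfrac12)\le2e^{-4\lambda_i}.$$

The normalizing constant of the reweighting is consequently at least $1-2e^{-3}>0.9$.

Let $\beta'$ denote the vector with entries $\beta'(x_i)$. Since $F^TQ_\delta F=H$,

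$$|M\nabla V|_Q\le|32\nu x+2C\beta'|_H .$$

The Gaussian second moment of $|32\nu x|_H$ is $16\nu s$, and reweighting raises it by at most a factor $1/0.9$. For the other term, $|C_{ij}|\le\sqrt{C_{ii}C_{jj}}$ and (14a) give

$$|C\beta'|_H^2\le\frac{s\nu}2\Big(\sum_i|\beta'(x_i)|\Big)^2 .$$

The function $(\beta')^2e^{-2\beta}$ is bounded and vanishes on $[-\frac12,\frac12]$. So the $L^2(\rho_0)$ norm of $\beta'(x_i)$ is at most an absolute constant times $e^{-2\lambda_i}$. These norms have an absolutely bounded sum.

By Minkowski's inequality and Lemma 2, $\limsup B^2L(B)$ is at most an absolute constant times $s\nu$. The claim follows since $\limsup_{\delta\downarrow0}s\nu\le S(r)/2$. ∎

With $\lambda_i=\ln3N$, Lemma 4 already matches Lemma 1 within a factor of order $\ln 3N$. To replace $N$ by $m$, we lend all the storage to a few randomly chosen nodes, and average the resulting policies. The choice is made by a standard sampling argument for subspaces of $\ell_1$, in the spirit of [17].

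*Lemma 5:* There is a random vector $b\in\mathbb R_+^N$, taking finitely many values, with $\mathbb Eb_i\le2$ for all $i$. It always has at most $k=40m^3$ nonzero entries and satisfies $Z(b)\supseteq\frac12Z(\mathbf 1)$.

*Proof:* Let $a_i$ be the columns of $A$. The support function of $Z(b)$ is $\|\theta\|_b=\sum_ib_i|a_i^T\theta|$. Write $\|\theta\|$ for this norm when $b=\mathbf 1$.

Take an Auerbach basis $\theta_1,\dots,\theta_m$. These are unit vectors such that every coordinate of any $\theta$ in this basis is at most $\|\theta\|$ in magnitude. Then $q_i=\frac1m\sum_j|a_i^T\theta_j|$ is a probability vector, and $|a_i^T\theta|\le mq_i\|\theta\|$.

Draw $k$ independent indices from $q$, and let each draw of $i$ add $1/(kq_i)$ to $b_i$. Then $\mathbb Eb_i\le1$. For a unit vector $\theta$, $\|\theta\|_b$ is an average of $k$ independent variables in $[0,m]$ with mean $1$. By Hoeffding's inequality, it leaves $[\frac34,\frac54]$ with probability at most $2e^{-5m}$.

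The unit sphere has a $\frac18$-net of size at most $17^m$. With probability at least $\frac12$, the bound therefore holds on the whole net. On this event, $\|\theta\|_b\le\frac{10}7$ on the sphere, and hence $\|\theta\|_b\ge\frac34-\frac{10}{56}>\frac12$ there. Conditioning on the event at most doubles $\mathbb Eb_i$. ∎

*Theorem 1:* For every network in Section II,

$$\frac S8\le\liminf_{B\to\infty}B^2L_{\rm off}(B)\le\limsup_{B\to\infty}B^2L_{\rm on}(B)\le c_2\ln(2m)\,S .$$

*Proof:* By Lemma 1, only the last inequality remains. For each value of $b$ in Lemma 5, imagine that node $i$ has capacity $(b_i+1)B$. Rescale the energy units, and run A1 with $\lambda_i=\ln2k$ on the support of $b$ and $\lambda_i=\ln4N$ elsewhere.

Lemma 4 bounds the limiting value of $B^2$ times the loss by $c_1S(r)$, where $r_i=(b_i+1)/\sqrt{\lambda_i}$. Since $Z(r)\supseteq Z(\mathbf 1)/(2\sqrt{\ln2k})$, we have $S(r)\le4\ln(2k)S$.

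Simulate all these policies on the actual harvests, and transmit with their average power. None of them overflows, so the deviations of their batteries from half full obey linear dynamics and linear constraints. The average is thus feasible for capacities $\mathbb E(b_i+1)B\le3B$. By concavity of $f$, its loss is at most the average loss. Hence

$$\limsup_{B\to\infty} B^2L_{\rm on}(3B)\le4c_1\ln(80m^3)\,S. \qquad ∎$$

*Corollary 1:* For every network and all sufficiently large $B$,

$$\Theta_{\rm on}\big(c_3\sqrt{\ln2m}\;B\big)>\Theta_{\rm off}(B).$$

This follows from Theorem 1 with any $c_3>\sqrt{8c_2}$.

## IV. DIMENSION FREE POLICY FOR SYMMETRIC NETWORKS

The logarithm in Theorem 1 arises because A1 keeps all batteries away from their limits simultaneously. We now construct a policy that lets a constant fraction of them come close. Define

$$\kappa(t)=\max_i\big[Q(Q+t^2I)^{-1}\big]_{ii},\qquad w=\int_0^\infty\kappa(t)\,dt,\qquad \chi=\frac{2Nw}{\pi\operatorname{tr}\sqrt Q}.$$

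The function $\kappa$ is nonincreasing. Since $\int_0^\infty Q(Q+t^2I)^{-1}dt=\frac\pi2\sqrt Q$, we have $\chi\ge1$. The network is called *symmetric* if a transitive group of permutations of the nodes preserves $Q$. In that case the diagonal entries above coincide, and $\chi=1$.

Let $\sigma_-^2$ and $\sigma_+^2$ be the extreme eigenvalues of $\Sigma$. Until the proof of Theorem 2, we assume $Q\succ0$.

***Multiscale Barrier Policy, A2***

1) Set $\sqrt h=100\,\sigma_+^2w$ and $U(x)=h\sum_i\big[(1-x_i^2)^{-6}-1\big]$.

2) For each time scale $\omega>0$, form the Moreau envelope

$$U_\omega(x)=\min_{z\in\mathcal X}\Big\{U(z)+\frac{|x-z|_Q^2}{2\omega^2}\Big\}.$$

3) Run the feedback policy with $V=\int_0^\infty U_\omega\,d\omega$ and $M=Q^{-1}$.

If $U$ were quadratic, step 3 would reduce to the integral representation of the matrix geometric mean [18], and would give a multiple of the quadratic form of $P_H$ in A1. Thus A2 is a nonlinear counterpart of that matrix.

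Let $z_\omega$ be the minimizer in step 2, and let $q_\omega=\nabla U_\omega(x)$. The implicit function theorem and the envelope theorem give

$$q_\omega=\nabla U(z_\omega)=\frac{Q(x-z_\omega)}{\omega^2},\qquad \partial_\omega U_\omega=-\omega|q_\omega|_{Q^{-1}}^2, \tag{8}$$

$$\nabla^2U_\omega=\big(\omega^2Q^{-1}+\nabla^2U(z_\omega)^{-1}\big)^{-1}. \tag{9}$$

We have $U(z_\omega)\le U(x)$, so the matrices (9) are bounded on compact sets, uniformly in $\omega$. They are also at most $Q/\omega^2$. Hence $V$ is finite, convex and $C^2$, with $V(0)=0$, and it may be differentiated under the integral.

The next two lemmas bound the restoring force of $V$ from below and its curvature from above.

*Lemma 6:* $|\nabla V(x)|_{Q^{-1}}^2\ge\pi U(x)$.

*Proof:* Use the inner product defined by $Q^{-1}$. Monotonicity of $\nabla U$ and (8) give

$$\langle q_\omega-q_\tau,\ \tau^2q_\tau-\omega^2q_\omega\rangle\ge0,$$

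that is,

$$\langle q_\omega,q_\tau\rangle\ge\frac{\omega^2|q_\omega|^2+\tau^2|q_\tau|^2}{\omega^2+\tau^2}.$$

Integrate over $\omega$ and $\tau$, using $\int_0^\infty d\tau/(\omega^2+\tau^2)=\pi/(2\omega)$. This yields

$$|\nabla V|^2\ge\pi\int_0^\infty\omega|q_\omega|^2\,d\omega.$$

By (8), the last integral is $U_{0+}(x)-U_\infty(x)=U(x)$. ∎

*Lemma 7:* $\operatorname{tr}\nabla^2V(x)\le286\,w\sqrt h\;N^{1/6}\big(N+U(x)/h\big)^{5/6}$.

*Proof:* Fix $\omega$. Write $\nabla^2U(z_\omega)=\operatorname{diag}(D_i)$, and let $G$ be the matrix (9), with columns $G_i$. Since $G=G\big(\omega^2Q^{-1}+\operatorname{diag}(D_i)^{-1}\big)G$ and $G$ is symmetric,

$$\operatorname{tr}G=\sum_i\Big[2G_{ii}-G_i^T\big(\omega^2Q^{-1}+D_i^{-1}I\big)G_i\Big].$$

Maximizing each bracket over the vector $G_i$ gives

$$\operatorname{tr}G\le\sum_i\big[(\omega^2Q^{-1}+D_i^{-1}I)^{-1}\big]_{ii}\le\sum_iD_i\,\kappa\big(\omega\sqrt{D_i}\big). \tag{10}$$

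The first inequality in (10) is a special case of the comparison between quantum $f$-divergences in [19].

Put $\kappa^*(t)=\sup_{\tau\ge1}\tau^{3/4}\kappa(\tau t)$. Monotonicity of $\kappa$ gives $\kappa^*(t)\le\sum_{j\ge0}2^{3(j+1)/4}\kappa(2^jt)$, and hence

$$\int_0^\infty\kappa^*(t)\,dt\le11w .$$

Direct differentiation shows that $12\le D_i/h\le180(1-z_{\omega,i}^2)^{-8}$. Therefore

$$D_i\,\kappa\big(\omega\sqrt{D_i}\big)\le h\,(D_i/h)^{5/8}\kappa^*(\omega\sqrt h)\le26h\,(1-z_{\omega,i}^2)^{-5}\kappa^*(\omega\sqrt h).$$

By Hölder's inequality and $U(z_\omega)\le U(x)$,

$$\sum_i(1-z_{\omega,i}^2)^{-5}\le N^{1/6}\big(N+U(x)/h\big)^{5/6}.$$

Substitute these bounds in (10) and integrate over $\omega$. ∎

*Theorem 2:* For every network in Section II,

$$\frac{\sigma_-^4}8\,\frac{(\operatorname{tr}\sqrt Q)^2}N\le\liminf_{B\to\infty}B^2L_{\rm off}(B)\le\limsup_{B\to\infty}B^2L_{\rm on}(B)\le c_4\,\chi^2\sigma_+^4\,\frac{(\operatorname{tr}\sqrt Q)^2}N .$$

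*Proof:* The matrix $P=\sqrt{Q/N}$ is feasible in (4). The lower bound thus follows from Lemma 1.

For the upper bound, first let $Q\succ0$. Since $U+Nh$ is of order $d^{-6}$, Lemmas 6 and 7 show that $V$ satisfies (6), so Lemma 2 applies.

Take $\rho\in\mathcal I$, and let $J=\int|\nabla V|_{Q^{-1}}^2d\rho$, which is finite. Apply the stationarity identity to smooth truncations of $V$ that are constant near the boundary, after subtracting that constant. Dominated convergence gives $\int\mathcal LV\,d\rho=0$. Lemma 7 and then Lemma 6 yield

$$J=\frac12\int\operatorname{tr}\Sigma\nabla^2V\,d\rho\le143\,\sigma_+^2w\sqrt h\Big(N+\frac1h\int U\,d\rho\Big)\le143\,\sigma_+^2w\sqrt h\Big(N+\frac J{\pi h}\Big).$$

By the choice of $h$, the coefficient of $J$ on the right is less than $\frac12$. Hence $J\le3\cdot10^4\,\sigma_+^4w^2N$. Since $|M\nabla V|_Q^2=|\nabla V|_{Q^{-1}}^2$ and $w=\pi\chi\operatorname{tr}\sqrt Q/(2N)$, Lemma 2 gives the claim.

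If $Q$ is singular, design A2 for $Q_\delta$. The cost in Lemma 2 only increases when $Q$ is replaced by $Q_\delta$. The corresponding value of $w$ converges as $\delta\downarrow0$ by dominated convergence. ∎

*Corollary 2:* In a symmetric network with $\Sigma=\sigma^2I$, both losses are asymptotically within absolute constant factors of

$$\frac{\sigma^4(\operatorname{tr}\sqrt Q)^2}{NB^2}.$$

Moreover, $\Theta_{\rm on}(c_5B)>\Theta_{\rm off}(B)$ for all sufficiently large $B$. The constant $c_5$ does not depend on the number of nodes or on the rate function.

## V. EXAMPLES

In this section, we evaluate the bounds for three models. The notation $\asymp$ means equality up to absolute constants as $B\to\infty$.

First consider a single link with power-rate function $f$. Here $S=\sigma^4|f''(\mu)|$. In the Brownian model, the results of [11], [12] correspond to losses of $\pi^2S/(2B^2)$ online and $\pi^2S/(12B^2)$ offline. Thus the enlargement factor should not be expected to fall below $\sqrt6$, even for one node.

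Next consider the Gaussian multiple access channel, $f(p)=\frac12\ln(1+a^Tp)$, with arbitrary gains and correlated harvests. Here $m=1$, and (5) with Theorem 1 gives

$$L_{\rm on}\asymp L_{\rm off}\asymp\frac{(a^T\Sigma a)^2}{(1+a^T\mu)^2\,\|a\|_1^2\,B^2}.$$

The batteries act as one pooled battery, although no energy is transferred. For comparison, suppose that identical nodes with independent harvests each run the same single link feedback policy. Their power fluctuations are then independent, so the loss is proportional to $\operatorname{tr}Q$. This is larger by a factor of order $N$.

Finally, place $N$ such nodes and $N$ receivers on a ring. Each receiver collects the power of $W$ consecutive nodes with unit gain, where $2\le W\le N/2$, and $f$ is the sum of the Gaussian rates. The gain matrix is circulant. Its singular values are $W$ and $|\sin(\pi Wj/N)/\sin(\pi j/N)|$ for $0<j<N$, and their sum is of order $N\ln W$. With mean harvest $\mu_0$ per node, Corollary 2 gives

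$$L_{\rm on}\asymp L_{\rm off}\asymp\frac{N\sigma^4(\ln W)^2}{(1+W\mu_0)^2B^2}.$$

Separate control of the nodes gives $W$ in place of $(\ln W)^2$. Coordination therefore yields an unbounded gain in this network, while foresight yields only a bounded one.

## VI. CONCLUSION

In this paper, we have compared online and offline transmission in networks of battery limited energy harvesting nodes. A single constant, approximated by a semidefinite program, determines both losses up to a factor logarithmic in the rank of the Hessian of the rate function. For symmetric networks with independent harvests, it suffices to enlarge the batteries by an absolute constant to outperform every offline policy.

The results have three limitations. They hold as the battery size grows for a fixed network, and no threshold on that size is given. The constants have not been optimized, and they are large. We have also not determined whether the logarithm can be removed from the ratio of the two losses in every network. This question, together with fading channels and relays with data queues, is left for future work.
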